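\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate{label={\normalfont(\arabic*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The number and shape of splitting patterns of quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The problem of describing all splitting patterns of nonsingular quadratic forms goes back to Knebusch's work on generic splitting. We give an asymptotic solution in characteristic different from 2: the number of splitting patterns in dimension $n$ is $n^{\Theta(\log n)}$. The upper bound comes from a structure theorem, according to which every pattern is assembled from $O(\log n)$ periodic pieces of an explicit kind. In particular, the higher Witt indices of an $n$-dimensional form take at most $\lceil\log_2 n\rceil$ different values. We also show that Karpenko's theorem on the holes in $I^n$ is a special case of a restriction which holds above every gap in the splitting pattern of every form.
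\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of characteristic $\neq2$ and let $\phi$ be an anisotropic quadratic form of dimension $n\geq2$ over $F$. Consider the set
\[
D(\phi)=\{\dim(\phi_E)_{\mathrm{an}}\;|\;E\text{ a field extension of }F\},
\]
and list its elements as $n=n_0>n_1>\dots>n_h$, so that $n_h\in\{0,1\}$. Knebusch \cite{Knebusch} showed that $n_r$ is the dimension of the \emph{$r$-th higher anisotropic kernel} $\phi_r$, where $\phi_0=\phi$ and $\phi_{r+1}$ is the anisotropic part of $\phi_r$ over the function field of its own quadric. The numbers $\mathfrak i_r(\phi)=(n_{r-1}-n_r)/2$ are the \emph{higher Witt indices} of $\phi$, and the sequence $\mathfrak i(\phi)=(\mathfrak i_1(\phi),\dots,\mathfrak i_h(\phi))$ is its \emph{splitting pattern}. For given $n$, it carries the same information as $D(\phi)$.

\begin{question}\label{Q}
Which sequences are splitting patterns of anisotropic forms of dimension $n$?
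\end{question}

For totally singular forms in characteristic 2, Scully \cite{Scully1} answered the corresponding question completely. For nonsingular forms, it has remained wide open (cf.\ \cite[\S2]{Scully2}). After work of Hurrelbrink and Rehmann \cite{HR} and Hoffmann \cite{Hoffmann}, Vishik \cite{Vishik1} listed the patterns in odd dimensions $\leq21$ and in even dimensions $\leq12$. In arbitrary dimension, the principal results are Karpenko's proof of Hoffmann's conjecture on $\mathfrak i_1$ \cite{Karpenko1}, his theorem on the holes in $I^n$ \cite{Karpenko2}, his relation between the higher Witt indices \cite{Karpenko3}, and Vishik's Excellent Connections theorem \cite{Vishik2}.

These results leave even the rough size of the answer undetermined. Let $\mathcal N(n)$ be the number of splitting patterns of anisotropic $n$-dimensional forms over all fields of characteristic $\neq2$. If $4\mid n$, then Hoffmann's conjecture, applied to every $\phi_r$, permits all $2^{n/4}$ sequences made from the blocks $(2)$ and $(1,1)$. Our first result shows that the true number of patterns is far smaller, though not polynomial.

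\begin{theorem}\label{Thmcount}
As $n\to\infty$, we have
\[
n^{(\frac12-o(1))\log_2n}\;\leq\;\mathcal N(n)\;\leq\;n^{(2+o(1))\log_2n}.
\]
The lower bound holds already for forms over extensions of any one given field of characteristic $\neq2$.
\end{theorem}

The upper bound reflects a rigidity of each individual pattern. For integers $z$ and $s\geq0$, let $\delta_s(z)$ be the distance from $z$ to the nearest odd multiple of $2^s$.

\begin{theorem}\label{Thmshape}
Let $\phi$ be an anisotropic form of dimension $n\geq2$, and put $L=\lceil\log_2n\rceil$.
\begin{enumerate}
\item The higher Witt indices of $\phi$ take at most $L$ different values.
\item The set $\{0,1,\dots,n\}$ can be divided into at most $3L+1$ intervals, on each of which $D(\phi)$ coincides with a periodic set of the form
\[
\{z\equiv n\bmod 2\;|\;\delta_s(z)\geq r_s\text{ for all }0\leq s<L\},\qquad r_s\in\mathbb Z_{\geq0}.
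\]
\end{enumerate}
\end{theorem}

The bound in (1) is within 1 of being optimal for infinitely many $n$ (Remark \ref{Remsharp}).

To state our third result, we need some terminology. A \emph{gap} of $\phi$ is an open interval $(c-i,c+i)$ whose endpoints are consecutive elements of $D(\phi)$. Its \emph{radius} is the higher Witt index $i$, and its \emph{level} is the 2-adic valuation of $c$. In these terms, the main theorem of \cite{Karpenko1} says that
\begin{equation}\label{eqK}
\text{a gap of level $s$ has radius at most $2^s$.}
\end{equation}
We show that a gap whose radius is close to this bound forces a series of further gaps above it.

\begin{theorem}\label{Thmholes}
Let $(c-i,c+i)$ be a gap of $\phi$ of level $s$. Put $e=2^s-i$ and $M=c+2^s$. If $m\in D(\phi)$ and $M\leq m<M+2^{s+1}$, then
\[
\big|m-(M+2^{s+1}-2^j)\big|\leq e\qquad\text{for some }1\leq j\leq s+1.
\]
\end{theorem}

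If $\phi$ lies in the power $I^{s+1}$ of the fundamental ideal and has dimension $<2^{s+2}$, then $(0,2^{s+1})$ is a gap of $\phi$. For this gap, Theorem \ref{Thmholes} says that $\dim\phi=2^{s+2}-2^j$ for some $j$. This is Karpenko's theorem on holes, of which another proof, in characteristic 0, was recently given by Lavrenov, Sechin and Zhykhovich \cite{LSZ}. Theorem \ref{Thmholes} makes no assumption on the Witt class of $\phi$, or on the location or radius of the gap. For example, the gap $(17,31)$ shows that no form of dimension 35 has splitting pattern $(1,1,7,1,7)$.

We do not obtain a complete list of patterns, so Question \ref{Q} remains open in its exact form. Nor do we determine the constant in the exponent of Theorem \ref{Thmcount}.

Our proofs use the description of rational cycles on the square of a quadric due to Vishik \cite{Vishik1} and Karpenko \cite{Karpenko2}, together with Vishik's excellent connections. The main idea is to follow the motivic decompositions of all the kernels at once, in order of increasing dimension. Every summand which begins in a gap of level $s$ passes through one fixed place, marked by $2^s$. The summands therefore partition the set of levels, which has at most $L$ elements. As the dimension grows, the classes of this partition can appear, merge or disappear, and the pattern continues periodically until one of these things happens. For Theorem \ref{Thmholes}, we prove that the summands attached to a wide gap descend through several further steps of the splitting tower. The idea of applying Steenrod operations to a cycle lifted to the cube of the quadric is Karpenko's (\cite{Karpenko2,Karpenko3}). What is new here is a truncation of this cycle which does not depend on the choice of lift, apart from two coefficients.

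Section \ref{Sprelim} recalls the results that we need, and \S\ref{Slevel} relates them to levels. Theorem \ref{Thmshape} and the upper bound in Theorem \ref{Thmcount} are proved in \S\ref{Smain}, and the lower bound in \S\ref{Slower}. Theorem \ref{Thmholes} is proved in \S\ref{Sholes}.

\medskip
\noindent{\bf Notation and Terminology.} All fields have characteristic $\neq2$ and all forms are nondegenerate. Except in \S\ref{Slower}, $\phi$ is an anisotropic form of dimension $n\geq2$ over $F$ and $D=D(\phi)$. The higher anisotropic kernel of dimension $m\in D$ is denoted by $\phi^{(m)}$. Note that $D(\phi^{(m)})=D\cap[0,m]$.

\section{Rational cycles on products of quadrics}\label{Sprelim}

Nothing in this section is new, apart from the choice of coordinates.

\subsection{Basic notions}
We refer to \cite[\S2]{Karpenko2} and \cite[\S\S68, 72, 78]{EKM} for the following facts. Let $X$ be the quadric of $\phi$, let $N=n-2$ be its dimension and put $d=\lfloor N/2\rfloor$. By a \emph{cycle} on $X^r$, we mean an element of the Chow ring modulo 2 of $X^r$ over a field which splits $\phi$. It is \emph{$E$-rational} if it is defined over the extension $E$ of $F$, and \emph{rational} if it is $F$-rational.

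The cycles on $X$ have a basis $h^a,l_a$ $(0\leq a\leq d)$, where $h$ is the (rational) hyperplane class and $l_a$ is the class of an $a$-dimensional linear subspace. We have $h^{d+1}=0$ and $hl_b=l_{b-1}$ (with $l_{-1}=0$), and $l_al_b=0$ unless $a=b=d$. External products of these elements form a basis for the cycles on $X^r$. A cycle \emph{contains} the basis elements which appear in its expansion. The total Steenrod operation $S$ preserves rationality, commutes with external products, and satisfies
\begin{equation}\label{eqS}
S(h^a)=h^a(1+h)^a,\qquad S(l_b)=l_b(1+h)^{n-1-b}.
\end{equation}
Moreover:
\begin{enumerate}
\item[(R1)] $l_b$ is $E$-rational if and only if the Witt index of $\phi_E$ exceeds $b$.
\item[(R2)] Suppose that $\phi_E$ has Witt index $j$ and that its anisotropic part has dimension $\geq2$, with quadric $X'$. Lowering the index of every $h^a$ and $l_b$ by $j$ takes $E$-rational cycles on $X^r$ to $E$-rational cycles on $(X')^r$, terms with a negative index being discarded. Raising every index by $j$ does the same in the opposite direction.
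\item[(R3)] If $n\geq3$, every $F(X)$-rational cycle on $X^2$ is the coefficient of $h^0$ (in the first factor) of a rational cycle on $X\times X^2$.
\end{enumerate}

\subsection{Positions, atoms and families}
A \emph{position} is an integer $u\not\equiv n\pmod2$ with $0<|u|<n$. Put
\[
e_u=h^a\times l_a,\qquad e_{-u}=l_a\times h^a\qquad\text{for }u=n-1-2a,\quad0\leq a\leq d.
\]
A set $A$ of positions is \emph{rational} if $\sum_{u\in A}e_u$ is a rational cycle. Up to a multiple of the rational cycle $h^d\times h^d$, every rational cycle of dimension $N$ on $X^2$ is such a sum, and the rational sets form a Boolean algebra of subsets of the set of positions (\cite[\S73]{EKM}). Its minimal nonempty members will be called \emph{atoms}. They correspond to the indecomposable summands of the motive of $X$.

For $m\in D$ with $m\geq2$, we use the words \emph{$m$-rational} and \emph{$m$-atom} when $\phi$ is replaced by $\phi^{(m)}$. Positions are indexed so that (R2) gives the following: if $A$ is $m$-rational and $2\leq m'\leq m$ lies in $D$, then $A\cap(-m',m')$ is $m'$-rational. Thus \emph{every $m'$-atom is contained in an $m$-atom}.

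We will consider pairs $(\Lambda,i)$, where $\Lambda=-\Lambda$ is a nonempty finite set of nonzero integers and $i\geq1$. We call $i$ the \emph{radius} of the pair, the elements $\lambda\in\Lambda$ its \emph{centres}, and the open intervals $(\lambda-i,\lambda+i)$ its \emph{intervals}.

\begin{theorem}[{Vishik, Karpenko; see \cite[Thm.\ 73.26]{EKM}}]\label{Thmfam}
For each $m\in D$ with $m\geq2$, there is a set of pairs $(\Lambda,i)$, called the \emph{$m$-families}, with the following properties.
\begin{enumerate}
\item The $m$-atoms are the sets $\Lambda+j$, where $(\Lambda,i)$ is an $m$-family and $j\in\{1-i,3-i,\dots,i-1\}$. Each $m$-atom appears exactly once in this list.
\item The intervals of the $m$-families are pairwise disjoint, have endpoints congruent to $n$ modulo $2$, and contain no element of $D\cup-D$.
\item The highest interval of an $m$-family is a gap of $\phi$, called its \emph{top gap}.
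\item If $2\leq m'\leq m$ lies in $D$, then every interval of an $m$-family which lies in $(0,m')$ is contained in an interval of an $m'$-family.
\end{enumerate}
\end{theorem}

\begin{proof}
We explain the translation, taking $m=n$. The cited theorem provides a set of rational cycles on $X^2$, called primordial. Each has the form
\begin{equation}\label{eqprim}
\pi=\sum_{a\in A}\big(h^a\times l_{a+i-1}+l_{a+i-1}\times h^a\big),
\end{equation}
where each interval $(n-2a-2i,n-2a)$ with $a\in A$ is contained in a gap, and is equal to a gap for the least $a\in A$. The \emph{derivatives} $\pi\cdot(h^p\times h^q)$, $p+q<i$, of the primordial cycles have no terms in common. They form a basis for the rational cycles of dimension $\geq N$ which have no term $h^a\times h^b$.

Attach to $\pi$ the pair $(\Lambda,i)$ with $\Lambda=\{\pm(n-2a-i)\;|\;a\in A\}$. The derivative $\pi\cdot(h^p\times h^{i-1-p})$ is the sum of the $e_u$ with $u\in\Lambda+(i-1-2p)$. This gives (1), (2) and (3). For (4), restrict $\pi$ to $\phi^{(m')}$ by (R2), and expand the result in derivatives of the primordial cycles of $\phi^{(m')}$.
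\end{proof}

The largest element of an atom lies in the top gap of its family. In particular, every gap $(c-i,c+i)$ is the top gap of a $(c+i)$-family, namely that of the atom containing $c+i-1$.

\subsection{Excellent connections}
The \emph{excellent sequence} $m_0>m_1>\cdots$ of an integer $m\geq0$ begins with $m_0=m$. If $m_k\geq2$ and $2^{a-1}<m_k\leq2^a$, then $m_{k+1}=2^a-m_k$. The sequence ends when it reaches $0$ or $1$.

\begin{theorem}[{Vishik, \cite[Thm.\ 1.3]{Vishik2}}]\label{Thmexc}
Let $m\in D$, and let $m_k$ and $m_{k+1}=2^a-m_k$ be consecutive terms of its excellent sequence. For every position $u$ with $m_{k+1}<u<m_k$, the positions $u$ and $u-2^a$ lie in the same $m$-atom.
\end{theorem}

\section{The level of a gap}\label{Slevel}

\begin{lemma}\label{Lemcut}
Let $(\Lambda,i)$ be an $m$-family, and let $m'\in D$ with $m'\leq m$. Then no term of the excellent sequence of $m'$ lies in an interval of $(\Lambda,i)$.
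\end{lemma}

\begin{proof}
Let $(m_k)$ be this sequence, and suppose that $m_k\in(\lambda-i,\lambda+i)$ with $\lambda\in\Lambda$. By parity, $|m_k-\lambda|\leq i-2$. Hence $A=\Lambda+(m_k-\lambda+1)$ and $A'=A-2$ are both $m$-atoms. Call an integer $z$ \emph{crossed} if $z+1\in A$ or, equivalently, $z-1\in A'$. Then $m_k$ is crossed, and every crossed integer lies in an interval of $(\Lambda,i)$.

Let $1\leq l\leq k$, and write $m_{l-1}+m_l=2^a$. Theorem \ref{Thmexc} shows that $m_l+1$ and $1-m_{l-1}$ lie in the same $m$-atom, and that so do $m_{l-1}-1$ and $-m_l-1$. By the first assertion, if $m_l$ is crossed, then so is $-m_{l-1}$. By the second, if $-m_l$ is crossed, then so is $m_{l-1}$. By descending induction, one of $\pm m'$ is crossed. This contradicts Theorem \ref{Thmfam} (2).
\end{proof}

\begin{lemma}\label{Lemdist}
If $2^s$ is a centre of an $m$-family of radius $i$, then $\delta_s(m')\geq i$ for all $m'\in D$ with $m'\leq m$.
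\end{lemma}

\begin{proof}
Let $(m_k)$ be the excellent sequence of $m'$. If $m_k>2^{s+1}$, then $m_k+m_{k+1}$ is a multiple of $2^{s+1}$, and so $\delta_s(m_{k+1})=\delta_s(m_k)$. The first term $z\leq2^{s+1}$ of the sequence thus satisfies $|z-2^s|=\delta_s(m')$. Now apply Lemma \ref{Lemcut}.
\end{proof}

The next lemma is essentially \cite[Thm.\ 2.1]{Vishik2}.

\begin{lemma}\label{Lemcentre}
If the top gap of an $m$-family $(\Lambda,i)$ has level $s$, then $2^s\in\Lambda$.
\end{lemma}

\begin{proof}
Let $(c-i,c+i)$ be the top gap. Put $c_0=c$. As long as $c_k>2^s$, choose $a$ with $2^{a-1}<c_k<2^a$ and put $c_{k+1}=2^a-c_k$. This is a decreasing sequence of positive odd multiples of $2^s$, and it ends at $2^s$. We show by induction that $c_k\in\Lambda$, and that each of $c_k\pm i$ is a term of the excellent sequence of $c+i$ or of $c-i$.

This is clear for $k=0$. Suppose that it holds for $k$, and that $c_k>2^s$. By \eqref{eqK}, we have $2^{a-1}\leq c_k-i<c_k+i\leq2^a$. The term following $c_k+i$ is therefore $c_{k+1}-i$. The term following $c_k-i$ is $c_{k+1}+i$, unless $c_k-i=2^{a-1}$, in which case $c_{k+1}+i$ equals $c_k-i$. Finally, the $m$-atom $\Lambda+i-1$ contains $c_k+i-1$. By Theorem \ref{Thmexc}, it also contains $c_k+i-1-2^a$. Hence $-c_{k+1}\in\Lambda$, and so $c_{k+1}\in\Lambda$.
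\end{proof}

\begin{corollary}\label{Corper}
If $(c-i,c+i)$ is a gap of level $s$, then $\delta_s(m')\geq i$ for all $m'\in D$ with $m'\leq c+i$.
\end{corollary}

\section{The structure theorem}\label{Smain}

Put $L=\lceil\log_2n\rceil$. The level of every gap lies in $\{0,\dots,L-1\}$. If $\phi$ has a gap of level $s$, we call the lowest one the \emph{initial gap} of level $s$, and write $b_s$ for its upper endpoint. By \eqref{eqK}, its radius is the unique integer in $[1,2^s]$ which is congruent to $b_s$ modulo $2^s$.

We say that $s$ is \emph{active} at $m\in D$ if $b_s$ is defined, $m\geq b_s$, and $2^s$ is a centre of an $m$-family. This family is then unique, and we denote its radius by $\rho_s(m)$. By Lemma \ref{Lemcentre}, the level of the top gap of any $m$-family is active at $m$. In particular, $s$ is active at $b_s$.

\begin{lemma}\label{Lemmono}
Let $s$ be active at $m$, and let $m'\in D$ with $b_s\leq m'\leq m$. Then $s$ is active at $m'$ and $\rho_s(m')\geq\rho_s(m)$. Moreover, every centre of the $m'$-family with centre $2^s$ is a centre of the $m$-family with centre $2^s$.
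\end{lemma}

\begin{proof}
Let $(\Lambda,i)$ be the $m$-family with centre $2^s$, and put $I=(2^s-i,2^s+i)$. Since $2^s<b_s$, we have $I\subseteq(0,b_s)$. By Theorem \ref{Thmfam} (2) and (4), there are inclusions $I\subseteq I'\subseteq I''$, where $I'$ is an interval of an $m'$-family $(\Lambda',i')$ and $I''$ is an interval of a $b_s$-family. As $s$ is active at $b_s$, the midpoint of $I''$ is $2^s$. Let $\lambda'$ be the midpoint of $I'$.

Choose a position $u\in I$. Both $2^s$ and $-2^s$ are centres of the family of $I''$, so $u$ and $u-2^{s+1}$ lie in the same $b_s$-atom. They therefore lie in the same $m'$-atom, which is $\Lambda'+(u-\lambda')$. It follows that $\lambda'-2^{s+1}\in\Lambda'$, and hence that $2^{s+1}-\lambda'\in\Lambda'$. The corresponding interval is the reflection of $I'$ in the point $2^s\in I'$. It meets $I'$, and so equals $I'$. Thus $\lambda'=2^s$.

This shows that $s$ is active at $m'$, and $I\subseteq I'$ gives $i\leq i'$. Lastly, the $m'$-atom $\Lambda'+(u-2^s)$ is contained in the $m$-atom $\Lambda+(u-2^s)$, since both contain $u$. Hence $\Lambda'\subseteq\Lambda$.
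\end{proof}

Partition the levels active at $m$ into \emph{classes}, putting $s$ and $s'$ together when $2^s$ and $2^{s'}$ are centres of the same $m$-family. The \emph{radius} of a class is the radius of this family.

\begin{lemma}\label{Lemrigid}
Let $C$ be a class at $m$, of radius $\rho$, and let $m^-$ be the element of $D$ preceding $m$.
\begin{enumerate}
\item If $C$ is also a class at $m^-$, then its radius at $m^-$ is $\rho$.
\item $\rho$ is the radius of an initial gap.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G=(c-\rho,c+\rho)$ be the top gap of the family of $C$, and let $s$ be its level. Then $s\in C$ by Lemma \ref{Lemcentre}. Suppose that $m'\in D$ satisfies $\max(b_s,c-\rho)\leq m'\leq m$. Lemmas \ref{Lemmono} and \ref{Lemdist} give
\[
\rho\leq\rho_s(m')\leq\delta_s(c-\rho)\leq\rho,
\]
so that $\rho_s(m')=\rho$. For (1), take $m'=m^-$. For (2), we may assume that $G$ is not initial. We can then take $m'=c-\rho$ and use induction on $m$.
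\end{proof}

\begin{proof}[Proof of Theorem \ref{Thmshape}]
The radius of a gap $(c-i,c+i)$ is the radius of a class at $c+i$. Since there are at most $L$ initial gaps, (1) follows from Lemma \ref{Lemrigid} (2).

Let $m^-<m$ be consecutive elements of $D$. By Lemma \ref{Lemmono}, a level $s$ which is active at $m$ is active at $m^-$ unless $m=b_s$. By the same lemma, a class at $m^-$ is either contained in a class at $m$ or has no member which is active at $m$. We can therefore pass from the classes at $m^-$ to the classes at $m$ by a sequence of \emph{moves} of the following kinds:
\begin{enumerate}
\item[(a)] create the class $\{s\}$, where $b_s=m$;
\item[(b)] unite two classes;
\item[(c)] delete a class.
\end{enumerate}
There are no classes at the least element of $D$. As $m$ runs through $D$, at most $L$ moves of kind (a) are made. Every other move lowers the number of classes by one. Hence \emph{at most $2L$ moves are made in all}.

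For $z\in[0,n]$ with $z\equiv n\pmod2$, let $m$ be the largest element of $D$ not exceeding $z$. Put $R_s(z)=\rho_s(m)$ if $s$ is active at $m$, and $R_s(z)=0$ otherwise. By Lemma \ref{Lemrigid} (1), the functions $R_s$ can jump only at those elements of $D$ at which a move is made. We claim that
\begin{equation}\label{eqD}
z\in D\iff z\text{ lies in no initial gap, and }\delta_s(z)\geq R_s(z)\text{ for all }s.
\end{equation}
The forward implication is Lemma \ref{Lemdist}. Conversely, suppose that $z$ lies in a gap $(c-i,c+i)$ of level $s$ which is not initial. Then $b_s\leq c-i$ and $\rho_s(c+i)=i$. Lemma \ref{Lemmono} gives $R_s(z)=\rho_s(c-i)\geq i>\delta_s(z)$. This proves \eqref{eqD}.

Now start a new interval of $\{0,\dots,n\}$ at every $m$ at which a move is made, and at the least integer in each initial gap. This produces at most $3L+1$ intervals. Each of them either lies in an initial gap or meets none. In the first case it does not meet $D$, and we take $r_0=2$. In the second case, (2) follows from \eqref{eqD}.
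\end{proof}

\begin{corollary}
We have $\mathcal N(n)\leq(3nL^3+1)^{2L}$. In particular, the upper bound in Theorem \ref{Thmcount} holds.
\end{corollary}

\begin{proof}
For each move in the preceding proof, record its kind, the integer $m\leq n$ at which it is made, and one member of each of the (at most two) classes involved. For a move of kind (a) or (b), record also a level whose initial gap has the same radius as the class at $m$ containing these members. Such a level exists by Lemma \ref{Lemrigid} (2). There are at most $3nL^3$ possible records for each move.

The ordered list of records determines the numbers $b_s$, and hence the initial gaps and their radii. By Lemma \ref{Lemrigid} (1), it then determines the functions $R_s$. By \eqref{eqD}, it determines $D$.
\end{proof}

\section{A construction of many splitting patterns}\label{Slower}

We now prove the lower bound in Theorem \ref{Thmcount}. Fix $n$ and a field $F$, and put $L=\lceil\log_2n\rceil$. We will tell patterns apart by the numbers $\max(D\cap[0,2^s])$ for $s<L$.

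\begin{lemma}\label{Lemsum}
Let $\sigma$ be an anisotropic form of dimension $\leq2^s$ over a field $K$. Consider the anisotropic form
\[
\psi=\sigma\perp t_0\pi,\qquad\pi=\langle1,-t_1\rangle\otimes\dots\otimes\langle1,-t_{s+1}\rangle,
\]
over $K(t_0,\dots,t_{s+1})$. Then $D(\psi)\cap[0,2^s]=D(\sigma)$, and $D(\psi)$ contains $2^{s+1}$ or $2^{s+1}+1$.
\end{lemma}

\begin{proof}
Over any extension, the Pfister form $\pi$ is hyperbolic or anisotropic. In the first case, the anisotropic dimension of $\psi$ lies in $D(\sigma)$. In the second, it is at least $2^{s+1}-\dim\sigma$, which exceeds $2^s$ unless it equals $\dim\sigma$. For the reverse inclusion, note that if $E$ is an extension of $K$, then $E(t_0,\sqrt{t_1},t_2,\dots,t_{s+1})$ splits $\pi$ and is purely transcendental over $E$. The last assertion follows by extending scalars to $\overline K(t_0,\dots,t_{s+1})$.
\end{proof}

\begin{proposition}\label{Propreal}
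Let $a_0,\dots,a_{L-1}$ be nonnegative integers such that $a_0\leq1$, $a_s\leq2^{s-1}$ for $s\geq1$, and $2^s-a_s\equiv n\pmod2$ for all $s$. Suppose that, whenever $a_l\geq2$,
\begin{equation}\label{eqadm}
\delta_l(n)\geq a_l\qquad\text{and}\qquad\delta_l(a_s)\geq a_l\quad\text{for all }l<s<L.
\end{equation}
Then there is an anisotropic form $\phi$ of dimension $n$ over an extension of $F$ such that $\max(D(\phi)\cap[0,2^s])=2^s-a_s$ for all $s<L$.
\end{proposition}

\begin{proof}
Put $d_s=2^s-a_s$ for $s<L$, and $d_L=n$. By \eqref{eqadm}, we have $\delta_l(d_s)\geq a_l$ whenever $l<s\leq L$ and $a_l\geq2$. We construct anisotropic forms $\sigma_s$ of dimension $d_s$ such that $\max(D(\sigma_s)\cap[0,2^l])=d_l$ for all $l\leq s$. We may then take $\phi=\sigma_L$.

Let $\sigma_0$ be the zero form or $\langle1\rangle$. Given $\sigma_s$ with $s<L$, let $\psi$ be the form obtained from it by Lemma \ref{Lemsum}. We claim that $d_{s+1}\in D(\psi)$. If not, then $d_{s+1}$ lies in a gap $(c-i,c+i)$ of $\psi$, and $i\geq2$ by parity. Since $c<3\cdot2^s$, the last assertion of Lemma \ref{Lemsum} shows that the level $l$ of this gap is at most $s$. Applying Corollary \ref{Corper} to $d_l\in D(\psi)$, we get $i\leq\delta_l(d_l)=a_l$. Thus $a_l\geq2$ and $\delta_l(d_{s+1})<a_l$, a contradiction.

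We can therefore let $\sigma_{s+1}$ be the higher anisotropic kernel of $\psi$ of dimension $d_{s+1}$. As $d_{s+1}\geq2^s$, we have $D(\sigma_{s+1})\cap[0,2^s]=D(\sigma_s)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{Thmcount}]
We count sequences $(a_s)$ as in Proposition \ref{Propreal}. Put $\varepsilon=1/(16L)$, and call $s<L$ \emph{good} if $8\leq\varepsilon2^s\leq\delta_s(n)$.

Only $o(L)$ indices are not good. Indeed, the first inequality fails for $O(\log L)$ of them. If the second fails for both $s$ and $s'>s$, then an odd multiple of $2^s$ and an odd multiple of $2^{s'}$ are less than $2\varepsilon2^{s'}$ apart. They are at least $2^s$ apart, so $s'-s>\log_2(8L)$.

We choose the $a_s$ in increasing order of $s$. If $s$ is not good, take the $a_s\in\{0,1\}$ of the required parity. Then $\delta_l(a_s)\geq2^l-1\geq a_l$ whenever $l<s$ and $a_l\geq2$. If $s$ is good, we choose $a_s$ in $[0,B]$, where $B=\varepsilon2^s$. This ensures that $\delta_s(n)\geq a_s$.

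The interval $[0,B]$ contains at least $B/2-1$ integers of the required parity. Let $l<s$ with $a_l\geq2$, so that $a_l\leq\varepsilon2^l$. An odd multiple of $2^l$ at distance less than $a_l$ from $[0,B]$ lies in $(0,2B)$. There are at most $2B/2^l$ of these, and each rules out fewer than $2a_l$ values of $a_s$. In all, \eqref{eqadm} rules out at most $4\varepsilon BL=B/4$ values. At least $B/8$ choices remain.

Different sequences give different patterns, and so
\[
\log_2\mathcal N(n)\geq\sum_{s\text{ good}}\big(s-\log_2(128L)\big)=\tfrac12L^2-o(L^2).\qedhere
\]
\end{proof}

\section{Holes above an arbitrary gap}\label{Sholes}

\subsection{Truncated cycles on the cube of a quadric}

\begin{lemma}\label{Lemvan}
Suppose that $\phi_E$ has Witt index $j$ for some extension $E$ of $F$. If $k,a<j\leq b$, then no rational cycle on $X^3$ contains $h^k\times h^a\times l_b$ or $h^k\times l_b\times h^a$.
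\end{lemma}

\begin{proof}
By symmetry, we need only consider the first term. Multiply a rational cycle containing it by the $E$-rational cycle $l_k\times l_a\times h^0$, and push forward to the third factor. Since $k,a<d$, the result contains $l_b$. The powers of $h$ are rational, so $l_b$ is $E$-rational. This contradicts (R1).
\end{proof}

Let $w$ be the Witt index of $\phi_E$ for some extension $E$, and let $1\leq t\leq w-2$. Then $t<d$. Given a rational cycle $\eta$ on $X^3$, not necessarily homogeneous, let $\eta_k$ be the coefficient of $h^k$ in the first factor. For $k\leq t$, this is an $E$-rational cycle on $X^2$, being a push-forward of $\eta\cdot(l_k\times h^0\times h^0)$. We call $\eta$ \emph{linear} if no $\eta_k$ with $k\leq t$ contains a term $l_a\times l_b$.

To a linear rational cycle $\eta$, we attach two elements $\eta^+,\eta^-$ of the ring
\[
\mathcal R=\mathbb F_2[x,y,z]/(x^{t+1},y^w,z^w).
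\]
For $k\leq t$ and $a<w$, a term $h^k\times h^a\times l_b$ of $\eta$ contributes $x^ky^az^{w-1-b}$ to $\eta^+$, and a term $h^k\times l_b\times h^a$ contributes $x^ky^{w-1-b}z^a$ to $\eta^-$. Here $b<w$ by Lemma \ref{Lemvan}. All other terms are ignored.

Multiplication by $h^0\times h^p\times h^q$ preserves linearity and multiplies $\eta^\pm$ by $y^pz^q$. Let $S$ also denote the endomorphism of $\mathcal R$ which sends each variable $v$ to $v+v^2$. By \eqref{eqS}, the cycle $S(\eta)$ is linear, and
\begin{equation}\label{eqSR}
S(\eta)^+=(1+z)^{n-w}S(\eta^+),\qquad S(\eta)^-=(1+y)^{n-w}S(\eta^-).
\end{equation}

\begin{lemma}\label{Lempair}
Let $\eta,\eta'$ be linear rational cycles on $X^3$, and let $\zeta$ be the push-forward of $\eta\eta'$ to the first two factors. For $k\leq t$ and $0\leq b\leq d$, the coefficient of $h^k\times l_b$ in $\zeta$ equals that of $x^ky^{w-1}z^{w-1}$ in
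\[
y^b(\eta^+\eta'^-+\eta^-\eta'^+).
\]
\end{lemma}

\begin{proof}
After multiplying $\eta'$ by $h^0\times h^b\times h^0$, we may assume that $b=0$. The coefficient in question is then $\sum_{p+q=k}\deg(\eta_p\eta'_q)$. By linearity, $\deg(\eta_p\eta'_q)$ counts modulo 2 the terms $h^a\times l_{a'}$ of either factor for which $l_a\times h^{a'}$ is a term of the other. By Lemma \ref{Lemvan}, we then have either $a,a'<w$ or $a,a'\geq w$.

The pairs of the first kind give the stated coefficient. By (R2), the pairs of the second kind (if there are any) compute the degree of a product of two $E$-rational cycles on $X'\times X'$, where $X'$ is the quadric of $(\phi_E)_{\mathrm{an}}$. This degree is even by Springer's theorem.
\end{proof}

\subsection{Descent of a family}

\begin{proposition}\label{Propdesc}
Let $G=(c-i,c+i)$ be a gap of level $s$ with $i>2^{s-1}$. If $m=c+i+2t\in D$ and $0\leq t<2^{s-1}$, then $G$ is the top gap of an $m$-family.
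\end{proposition}

\begin{proof}
We use induction on $m$. The case $t=0$ is clear, so assume that $t\geq1$. Replacing $\phi$ by $\phi^{(m)}$, we may assume that $m=n$. Put $w=t+i$. Both $t$ and $w$ are Witt indices of $\phi$ over suitable extensions. We have $i\geq t+2$ and $n-w=c+t$.

It is enough to find a rational cycle $\zeta$ on $X^2$ with the following property:
\begin{enumerate}
\item[$(\star)$] $\zeta$ contains $h^t\times l_b$ for some $b\geq t$, and contains no $h^k\times l_{b'}$ with $k<t$.
\end{enumerate}
Indeed, the $N$-dimensional component of $\zeta\cdot(h^0\times h^{b-t})$ then gives a rational set whose largest element is $n-1-2t=c+i-1$. The atom containing this position belongs to a family with top gap $G$.

By induction, $G$ is the top gap of a family of the first kernel $\phi_1$. Apply (R2) and (R3) to the corresponding primordial cycle \eqref{eqprim}. We obtain a rational cycle $\xi$ of codimension $N-i+1$ on $X^3$ such that $\xi_0$ contains $h^t\times l_{w-1}$ and $l_{w-1}\times h^t$. Since its codimension is less than $N$, the cycle $\xi$ is linear.

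Consider a term $h^k\times h^a\times l_b$ which contributes to $\xi^+$. We have $b=k+a+i-1$, so $b\geq t$, and $b<w$ gives $k+a\leq t$. By Lemma \ref{Lemvan} with $j=t$, one of $k$ and $a$ is at least $t$. Hence $(k,a)$ is $(0,t)$ or $(t,0)$. The same applies to $\xi^-$, and so
\[
\xi^+=y^t+\epsilon x^t,\qquad\xi^-=z^t+\epsilon'x^t\qquad\text{for some }\epsilon,\epsilon'\in\mathbb F_2.
\]

Pull $\xi$ back along the map $X^2\to X^3$, $(p,q)\mapsto(p,p,q)$. The terms $h^k\times l_b$ of the result come from the terms $h^{k-a}\times h^a\times l_b$ of $\xi$. There are therefore none with $k<t$, and the coefficient of $h^t\times l_{w-1}$ is $1+\epsilon$. If $\epsilon=0$, this cycle satisfies $(\star)$. The case $\epsilon'=0$ is symmetric. We may thus assume that $\epsilon=\epsilon'=1$.

Put $Q(y)=y^t(1+y)^t$ and $T(y)=(1+y)^{c+t}$. Since $2^s\mid c$ and $t+2^s\geq w$, the following identities hold in $\mathcal R$:
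\[
S(y^t+x^t)=Q(y)+x^t,\qquad(y^t+x^t)T(y)=Q(y)+x^tT(y).
\]
The same holds with $z$ in place of $y$. Using \eqref{eqSR}, we find that
\begin{align*}
W&:=\xi^+S(\xi)^-+\xi^-S(\xi)^+\\
&=\big(Q(y)+x^tT(y)\big)\big(Q(z)+x^t\big)+\big(Q(z)+x^tT(z)\big)\big(Q(y)+x^t\big)\\
&=x^t\Big(\big(T(y)+1\big)Q(z)+Q(y)\big(T(z)+1\big)\Big).
\end{align*}

Let $g$ be the largest power of 2 dividing $t$. It is also the largest power of 2 dividing $c+t$, so the lowest term of $T(y)+1$ is $y^g$. If $g<t$, then $W$ contains the monomial $x^ty^gz^t$. If $g=t$, then $Q(y)=y^t+y^{2t}$, while $T(y)+1\equiv y^t\pmod{y^{2t+1}}$ because $2t<2^s$. In that case $W$ contains $x^ty^tz^{2t}$, which is nonzero in $\mathcal R$ because $2t<w$. Either way, $W$ contains $x^ty^gz^\beta$ for some $\beta<w$.

Let $\zeta$ be the push-forward of
\[
\xi\cdot S(\xi)\cdot(h^0\times h^0\times h^{w-1-\beta})
\]
to the first two factors. By Lemma \ref{Lempair}, $\zeta$ contains $h^t\times l_{w-1-g}$. As $x^t$ divides $W$, it contains no $h^k\times l_{b'}$ with $k<t$. Since $w-1-g\geq t$, it satisfies $(\star)$.
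\end{proof}

\begin{corollary}\label{Corhole}
In the situation of Theorem \ref{Thmholes}, $D$ does not meet the interval $(M+e,M+2^s-e)$.
\end{corollary}

\begin{proof}
Suppose that $m\in D$ lies in this interval. Then $e<2^{s-1}$, that is, $i>2^{s-1}$. Since $c+i=M-e$, we have $m=c+i+2t$ with $0\leq t<2^{s-1}$. Proposition \ref{Propdesc} and Lemmas \ref{Lemcentre} and \ref{Lemdist} now give $\delta_s(m)\geq i$. But $M+2^s$ is an odd multiple of $2^s$, and $0<M+2^s-m<2^s-e=i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thmholes}]
We use induction on $s$. If $s=0$, then $e=0$, and $m=M$ by parity. Let $s\geq1$. The numbers $M+2^{s+1}-2^j$ run from $M$ to $M+2^{s+1}-2$ in steps of at most $2^s$, so there is nothing to prove if $e\geq2^{s-1}$. The assertion is also clear if $m\leq M+e$.

By Corollary \ref{Corhole}, we may therefore assume that $e<2^{s-1}$ and $m\geq M+2^s-e$. The interval $(M+e,M+2^s-e)$ is then contained in a gap $(c'-i',c'+i')$, whose level we denote by $s'$. Since $M-e\in D$, we have
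\[
M-e\leq c'-i'\leq M+e.
\]

Suppose first that $s'\leq s-1$. By \eqref{eqK}, the only multiple of $2^{s'}$ in this gap is $c'$. Hence $c'=M+2^{s-1}$, $s'=s-1$ and $2^{s-1}-i'\leq e$. If $m<M+2^s$, we take $j=s$. Otherwise, we apply the induction hypothesis to the gap $(c'-i',c'+i')$.

Suppose now that $s'\geq s$. Then $c'$ is a multiple of $2^s$ greater than $M-e$. We cannot have $c'=M$, since this would give $i'\leq e$, whereas the gap contains $M+2^{s-1}$. Hence $c'\geq M+2^s$, and
\[
m\geq c'+i'=2c'-(c'-i')\geq M+2^{s+1}-e.
\]
As $m<M+2^{s+1}$, we have $e\geq1$, and we can take $j=1$.
\end{proof}

\begin{remark}\label{Remsharp}
Let $\psi=\pi'\perp-\tau'$, where $\pi'$ and $\tau'$ are the pure parts of two independent generic $(s+1)$-fold Pfister forms, $s\geq1$. Then $D(\psi)=\{2^{s+2}-2^j\;|\;1\leq j\leq s+2\}$ (see \cite[\S7]{Karpenko2}). Thus $\mathfrak i(\psi)=(1,2,4,\dots,2^s)$ takes $L-1$ different values, in the notation of Theorem \ref{Thmshape}.

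Now let $0\leq e<2^s$, and let $\phi=\psi\perp\langle t_1,\dots,t_e\rangle$, where the $t_k$ are new variables. Adding one variable replaces $D$ by $\{|m\pm1|\;|\;m\in D\}$. Hence $(e,2^{s+1}-e)$ is a gap of $\phi$, and every $m\equiv e\pmod2$ which Theorem \ref{Thmholes} permits for this gap lies in $D(\phi)$. The conclusion of that theorem is therefore optimal for all such $s$ and $e$.
\end{remark}

\end{document}
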